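\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nlie}{\mathfrak{n}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohomological rigidity of Heisenberg nilmanifolds]{Sasakian manifolds with the cohomology ring of a Heisenberg nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

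\begin{document}
\begin{abstract}
We prove that a compact Sasakian manifold of dimension at least seven with the
integral cohomology ring of a Heisenberg nilmanifold is diffeomorphic to that
nilmanifold. This fails in dimensions three and five, where we determine all
the exceptions.
\end{abstract}
\maketitle

\section{Introduction}
It is natural to ask how much topological information is needed to recognize
the model spaces of a geometry. For complex tori very little is needed. By a
theorem of Catanese (see~\cite{catanese} and also~\cite[Theorem~5]{cortes}), a
compact K\"ahler manifold with the integral cohomology ring of a torus is
biholomorphic to a complex torus. Debarre, Jiang and Lahoz~\cite{djl} showed
that rational coefficients do not suffice.

Recall that a \emph{nilmanifold} is a compact quotient $\Gamma\bs G$ of a simply
connected nilpotent Lie group by a discrete subgroup. It is a \emph{Heisenberg
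nilmanifold} if $G$ is the Heisenberg group $H(1,n)$ of dimension $2n+1$. These
are the only nilmanifolds that carry a Sasakian structure~\cite{cdmy}, and they
are the Sasakian counterparts of complex tori. We call a Sasakian manifold
\emph{standard} if, after a change of transverse K\"ahler potential, it is
isomorphic to a Heisenberg nilmanifold with a left-invariant Sasakian structure.

A compact aspherical Sasakian manifold with nilpotent fundamental group has the
homotopy type of a Heisenberg nilmanifold~\cite{cdmy,bazzoni}. De Nicola and
Yudin~\cite{dy} proved that it is diffeomorphic to one, and they identified its
normal almost contact structure up to a second type deformation. The regular
case had been treated by Baues and Kamishima~\cite{baues}. In another direction,
Biswas and Kasuya~\cite{biswas} characterized the finite quotients of Heisenberg
nilmanifolds by the vanishing of the first two basic Chern classes.

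In this paper we remove both hypotheses of~\cite{dy}, asphericity and
nilpotency, and keep only the cohomology ring. Manifolds are connected, and
(co)homology has integer coefficients unless other coefficients are shown. We
write $H^{\le k}(M)$ for the quotient of the graded ring $H^\bullet(M)$ by the
elements of degree greater than $k$. If $\dim M=2n+1$, then $\tau(M)$ denotes
the order of the torsion subgroup of $H_n(M)$. Our main result is the Sasakian
version of Catanese's theorem.

\begin{theorem}\label{main}
Let $M^{2n+1}$ be a compact Sasakian manifold and $N^{2n+1}$ a Heisenberg
nilmanifold, with $n\ge3$. If the graded rings $H^\bullet(M)$ and $H^\bullet(N)$
are isomorphic, then $M$ is standard and diffeomorphic to $N$. The same
conclusion holds if only $H^{\le n}(M)\cong H^{\le n}(N)$ and $\tau(M)=\tau(N)$.
\end{theorem}

In contrast with the K\"ahler case, there is a restriction on the dimension, and
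it cannot be removed. We say that a compact Sasakian manifold is a \emph{Seifert
bundle over an abelian variety} if its Reeb orbits are closed and the orbit
space, as a complex space, is an abelian variety. The exceptional orbits then
lie over smooth connected \emph{branch divisors} $D_1,\dots,D_s$, $s\ge0$, which
have \emph{multiplicities} $m_i\ge2$ (see Section~\ref{seifert}).

\begin{theorem}\label{low}
Let $n=1$ or $n=2$.
\begin{enumerate}[(i)]
\item A compact Sasakian manifold of dimension $2n+1$ has the cohomology ring of
a Heisenberg nilmanifold if and only if it is a Seifert bundle over an abelian
variety, the multiplicities are pairwise coprime and, for $n=2$, every branch
divisor is a curve of genus two.
\item Every Heisenberg nilmanifold $N^{2n+1}$ shares its cohomology ring with
compact Sasakian manifolds of infinitely many homotopy types. For $n=2$ these
can be chosen to have the same fundamental group as $N$.
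\end{enumerate}
\end{theorem}

The condition on the torsion in Theorem~\ref{main} cannot be removed either. The
next result measures exactly what happens without it. Let
$C_n=\frac1{n+1}\binom{2n}{n}$ be the $n$th Catalan number.

\begin{theorem}\label{gap}
\begin{enumerate}[(i)]
\item Let $n\ge4$. A compact Sasakian manifold $M^{2n+1}$ satisfies
$H^{\le n}(M)\cong H^{\le n}(N)$ for some Heisenberg nilmanifold $N^{2n+1}$ if
and only if it is a Seifert bundle over an abelian variety with ample branch
divisors. In this case
\begin{equation}\label{formula}
\tau(M)=\tau(N)\prod_{i=1}^s m_i^{\,D_i^n-C_n},
\end{equation}
and $M$ is standard whenever $\tau(M)<2^{\,n!-C_n}\,\tau(N)$. The constant is
optimal for every $n\ge4$.
\item For every Heisenberg nilmanifold $N^{2n+1}$ with $n\ge3$ there are compact
Sasakian manifolds $M^{2n+1}$ of infinitely many homotopy types such that
$H^{\le n}(M)\cong H^{\le n}(N)$ and the rings $H^\bullet(M)/\mathrm{torsion}$
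and $H^\bullet(N)/\mathrm{torsion}$ are isomorphic.
\end{enumerate}
\end{theorem}

If the comparison with a nilmanifold is made by a map, the exceptions disappear.

\begin{theorem}\label{degreeone}
Let $M^{2n+1}$, $n\ge1$, be a compact Sasakian manifold with $b_1(M)\le2n$. If
$f\colon M\to N$ is a map of degree $\pm1$ to any nilmanifold of the same
dimension, then $N$ is a Heisenberg nilmanifold, $f$ is homotopic to a
diffeomorphism, and $M$ is standard.
\end{theorem}

\begin{corollary}\label{homology}
Let $M$ be a compact Sasakian manifold and $K$ a compact aspherical manifold
with nilpotent fundamental group. If some map $M\to K$ induces an isomorphism in
homology, then $M$ is standard.
\end{corollary}
\begin{proof}
By Malcev's theorem we may replace $K$ by a nilmanifold, necessarily of the same
dimension $2n+1$ as $M$. The map has degree $\pm1$, and $b_1(M)=b_1(K)\le 2n+1$.
Since $b_1(M)$ is even, Theorem~\ref{degreeone} applies.
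\end{proof}

The case $K=M$ is the main theorem of~\cite{dy}. We stress that in
Theorem~\ref{main}, unlike in Theorem~\ref{degreeone}, the nilmanifold is
assumed to be Heisenberg. We do not know whether the cohomology ring of any
other nilmanifold can be abstractly isomorphic to that of a compact Sasakian
manifold.

The proof of Theorem~\ref{main} has three stages. First, as in Catanese's
argument, we use the Albanese map. We show that the Reeb orbits are closed and
that the orbit space maps finitely onto the Albanese torus. Catanese reads off
the degree of this map from the product of the classes of degree one. In our
situation that product vanishes. In the second stage we show instead that the
degree is one by playing the Reeb circle action against Poincar\'e duality in
the middle degrees. The third stage, which has no K\"ahler counterpart, is to
exclude exceptional orbits. We use the Leray spectral sequence in the way
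Koll\'ar does in~\cite{kollar,kollar5} and arrive at~\eqref{formula}. Now $D^n$
is divisible by $n!$ for every divisor $D$ on an abelian $n$-fold, whereas $C_n$
is divisible by $n!$ only for $n\le2$. The difference $n!-C_n$ is familiar as
the rank of the primal cohomology of a smooth theta divisor~\cite{izadi}.

Section~\ref{prelim} collects the background on Sasakian manifolds, Seifert
bundles and nilmanifolds. Section~\ref{albanese} carries out the first two
stages. Theorem~\ref{degreeone} is proved in Section~\ref{maps}. The third stage
occupies Section~\ref{cohomology}, and the last two sections contain the proofs
of Theorems~\ref{main}--\ref{gap}.

\section{Preliminaries}\label{prelim}
\subsection{Sasakian manifolds}
A \emph{Sasakian structure} on $M^{2n+1}$ is a normal almost contact structure
$(\varphi,\xi,\eta)$ such that
$\frac12d\eta(\cdot,\varphi\,\cdot)+\eta\otimes\eta$ is a Riemannian metric. The
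opposite sign convention is obtained by changing the signs of $\xi$ and $\eta$.
The Reeb field $\xi$ is Killing, and its orbits form a transversely holomorphic
foliation with transverse K\"ahler form $d\eta$. A form $\gamma$ is \emph{basic}
if $i_\xi\gamma=0=i_\xi d\gamma$. Write $H_B^\bullet$ for the real cohomology of
the complex of basic forms. For compact $M$ we use the following facts
(see~\cite{eka} and~\cite[Section~7.2]{bg}).
\begin{enumerate}[(S1)]
\item The algebra $H^\bullet_B$ has a Hodge decomposition and vanishes in
degrees above $2n$. The map $\gamma\mapsto\int_M\eta\wedge\gamma$ induces an
isomorphism $H_B^{2n}\to\R$. In particular $[d\eta]^n\neq0$.
\item We have $H^1_B=H^1(M,\R)$, and $H^{1,0}_B$ is the space of closed basic
$(1,0)$-forms. The kernel of $H^2_B\to H^2(M,\R)$ is $\R[d\eta]$.
\item (Tievsky~\cite{tievsky}, see also~\cite[Section~4]{dy}.) The de Rham
algebra of $M$ is connected by quasi-isomorphisms to $H^\bullet_B[t]/t^2$, where
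$\deg t=1$, $dt=[d\eta]$, and the differential vanishes on $H_B^\bullet$.
\end{enumerate}
For a basic function $u$ put $d^cu=-du\circ\varphi$ and
\begin{equation}\label{deformation}
\eta'=\eta-d^cu,\qquad \varphi'=\varphi+\xi\otimes(d^cu\circ\varphi).
\end{equation}
If $d\eta'$ is transversely positive, then $(\varphi',\xi,\eta')$ is again
Sasakian. This second type deformation is what we mean by a \emph{change of
transverse K\"ahler potential}.

\subsection{Seifert bundles}\label{seifert}
A compact Sasakian manifold $M$ is \emph{quasi-regular} if a rescaling of its
Reeb flow is an effective action of $S^1=\R/\Z$. Let $\pi\colon M\to X$ be the
projection to the orbit space. Then $X$ is a normal projective variety,
$H^\bullet(X,\R)=H_B^\bullet$, and $[d\eta]$ is a positive multiple of the
rational Chern class $c_1(M/X)$, which is ample~\cite[Theorem~7.1.3]{bg}.

Let $m(x)$ be the order of the stabilizer of the orbit over $x\in X$, and $m$
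the least common multiple of these orders. The quotient of $M$ by the subgroup
of order $m$ of $S^1$ is a principal circle bundle over $X$. For a suitable
orientation of the fibres its Euler class is $m\,c_1(M/X)$
(see~\cite[Section~1]{kollar}).

Suppose that $X$ is smooth. A stabilizer is cyclic and acts faithfully and
linearly on a local transversal $\C^n$, with smooth quotient. By the
Chevalley--Shephard--Todd theorem it is generated by reflections. So it is a
product of cyclic groups of pairwise coprime orders, each acting on one
coordinate. Therefore the set $\{x: m(x)>1\}$ is a union of smooth connected
divisors $D_1,\dots,D_s$, there are integers $m_i\ge2$ with
\begin{equation}\label{mx}
m(x)=\prod_{D_i\ni x}m_i,
\end{equation}
and $m_i$, $m_j$ are coprime whenever $i\ne j$ and $D_i$ meets $D_j$.

Examples are provided by the following result; see~\cite[Theorem~7 and
Proposition~29]{kollar} and~\cite[Section~7.5]{bg}.

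\begin{proposition}\label{existence}
Let $D$ be a smooth connected divisor and $B$ a line bundle on a smooth
projective variety $X$. Let $b$ and $m\ge2$ be coprime integers. If the class
$c_1(B)+\frac bm[D]$ is ample, then it equals $c_1(M/X)$ for a compact
quasi-regular Sasakian manifold $M$ with orbit space $X$ whose only branch
divisor is $D$, with multiplicity $m$.
\end{proposition}

\subsection{Nilmanifolds}
Let $\Lambda=\bigoplus\Lambda^k$ be the cohomology ring of a torus of dimension
$2n$. We identify $\Lambda_\R=\Lambda\otimes\R$ with the algebra of constant
forms. Every non-zero ideal of an exterior algebra contains the top power. So a
homomorphism from such an algebra is injective as soon as it is non-zero in the
top degree.

For a non-degenerate $\theta\in\Lambda^2$ let $N_\theta$ be the principal circle
bundle over the torus with Euler class $\theta$. The manifolds $N_\theta$ are
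exactly the Heisenberg nilmanifolds. In a suitable basis of $\Lambda^1$,
\begin{equation}\label{type}
\theta=d_1\,x_1\wedge y_1+\dots+d_n\,x_n\wedge y_n,\qquad
0<d_1\mid d_2\mid\dots\mid d_n .
\end{equation}
The \emph{type} $(d_1,\dots,d_n)$ determines $N_\theta$ up to diffeomorphism,
and every type is that of a polarized abelian variety. The Gysin sequence gives
\begin{equation}\label{gysin}
0\to\Lambda^k/\theta\Lambda^{k-2}\to H^k(N_\theta)\to
\ker\bigl(\theta\colon\Lambda^{k-1}\to\Lambda^{k+1}\bigr)\to0 .
\end{equation}
Multiplication by $\theta$ from $\Lambda^j_\R$ to $\Lambda_\R^{j+2}$ is
injective for $j\le n-1$ and surjective for $j\ge n-1$.

For a compact manifold $M^{2n+1}$ put $T^k(M)=H^k(M)$ if $k\le n$, and let
$T^{n+1}(M)$ be the torsion subgroup of $H^{n+1}(M)$. Its order is $\tau(M)$.
By~\eqref{gysin},
\begin{equation}\label{TN}
T^k(N_\theta)=\Lambda^k/\theta\Lambda^{k-2},\qquad k\le n+1 .
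\end{equation}

\begin{lemma}\label{standard}
A Seifert bundle $M$ over an abelian variety $X$ without branch divisors is
standard.
\end{lemma}
\begin{proof}
Here $\pi$ is a principal bundle and $d\eta$ is the pull-back of a K\"ahler
form. By the $dd^c$-lemma on $X$ we have $d\eta=\pi^*\omega+dd^cu$, where
$\omega$ is a constant K\"ahler form and $u$ is basic. The
structure~\eqref{deformation} is Sasakian and $d\eta'=\pi^*\omega$. For a
constant vector field $v$ on $X$ let $\tilde v$ be its lift to $\ker\eta'$. Then
\[
[\tilde v,\tilde w]=-\omega(v,w)\,\xi,\qquad[\xi,\tilde v]=0 .
\]
These fields and $\xi$ span a Heisenberg Lie algebra that frames the compact
manifold $M$. Integrating it identifies $M$ with some $\Gamma\bs H(1,n)$ in such
a way that the frame is left invariant. The tensors $\varphi'$, $\xi$, $\eta'$
have constant coefficients in this frame.
\end{proof}

\section{The Albanese map}\label{albanese}
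Let $M^{2n+1}$ be a compact Sasakian manifold. By (S2), integration of closed
basic $(1,0)$-forms defines a map
\[
\alpha\colon M\to A=(H_B^{1,0})^*/H_1(M)
\]
to a complex torus (cf.~\cite{chen}). It is constant on Reeb orbits and
transversely holomorphic, and it induces an isomorphism on $H^1$. In this
section $\Lambda=H^\bullet(A)$. The map $\alpha^*\colon\Lambda_\R\to H_B^\bullet$
respects the Hodge decompositions. We study the condition
\begin{equation}\label{star}
b_1(M)=2n\quad\text{and}\quad[d\eta]=[\alpha^*\omega]\text{ in }H^2_B
\text{ for some }\omega\in\Lambda^2_\R .
\end{equation}

\begin{proposition}\label{finite}
If~\eqref{star} holds, then $M$ is quasi-regular and $\alpha=a\circ\pi$, where
$a\colon X\to A$ is a finite surjective holomorphic map.
\end{proposition}
\begin{proof}
Write $d\eta=\alpha^*\omega+d\beta$ with $\beta$ basic, and put
$\eta_1=\eta-\beta$. The closure of the Reeb flow in the isometry group is a
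torus. By continuity it preserves $\alpha$ and $\eta_1$. Let $\zeta$ be a vector
field in its Lie algebra. Then $d(\eta_1(\zeta))=-i_\zeta\alpha^*\omega=0$, so
$\eta_1(\zeta)$ is a constant $c$. The field $\zeta-c\xi$ lies in the kernel of
the top degree form $\eta_1\wedge\alpha^*\omega^n=\eta\wedge\alpha^*\omega^n$,
whose integral is non-zero by (S1). Hence $\zeta-c\xi$ vanishes on a non-empty
open set. Being a Killing field, it vanishes everywhere. Thus the torus is a
circle and $M$ is quasi-regular.

Now $\alpha$ descends to a holomorphic map $a\colon X\to A$. The class
$a^*\omega$ is a positive multiple of an ample class, so $a$ contracts no curve.
As $X$ is projective, $a$ is finite. It is surjective because
$\dim X=\dim A$.
\end{proof}

Assume~\eqref{star} and put $e=\deg a$. Let $\zeta$ be the generator of the
action of $S^1=\R/\Z$, and rescale $\eta_1$ to a form $\eta_0$ with
$\eta_0(\zeta)=1$. Then $\eta_0$ is invariant, $d\eta_0$ is a constant multiple
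of $\alpha^*\omega$, and integration along the orbits gives
\begin{equation}\label{integral}
\int_M\eta_0\wedge\alpha^*w=e\int_Aw,\qquad w\in\Lambda_\R^{2n}.
\end{equation}
If $e=1$, then $a$ is a finite bimeromorphic map onto a manifold, hence an
isomorphism.

\begin{proposition}\label{eisone}
If~\eqref{star} holds and $\alpha^*\colon\Lambda^n\to H^n(M)/\mathrm{torsion}$
is onto, then $e=1$.
\end{proposition}
\begin{proof}
Since $[\alpha^*\omega]^n\neq0$, the form $\omega$ is non-degenerate and
$\alpha^*\colon\Lambda_\R\to H_B^\bullet$ is injective. By (S2), the line
$\R\omega$ is the kernel of $\Lambda^2_\R\to H^2(M,\R)$. This map is defined
over $\Q$, so the line contains a non-zero integral class. Write that class in
the form~\eqref{type} and put
\[
x=x_1\wedge\dots\wedge x_n,\qquad y=y_1\wedge\dots\wedge y_n .
\]
Then $\omega\wedge x=\omega\wedge y=0$ and $\int_Ay\wedge x=\pm1$. So the
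invariant $(n+1)$-forms
\[
z_x=\tfrac1e\,\eta_0\wedge\alpha^*x,\qquad z_y=\tfrac1e\,\eta_0\wedge\alpha^*y
\]
are closed. By~\eqref{integral}, $\int_Mz_x\wedge\alpha^*w=\int_Ax\wedge w$ is
an integer for each $w\in\Lambda^n$. By the surjectivity assumption and
Poincar\'e duality, $z_x$ represents an integral class. The same is true of
$z_y$.

Pull $z_x$ back by the action $S^1\times M\to M$ and integrate over $S^1$. This
operation preserves integral classes, and it gives
$i_\zeta z_x=\frac1e\alpha^*x$. Hence
\[
\int_Mz_y\wedge\tfrac1e\,\alpha^*x=\frac1e\int_Ay\wedge x=\pm\frac1e
\]
is an integer.
\end{proof}

\begin{proposition}\label{abelian}
Let $n\ge1$. If $H^{\le n}(M)\cong H^{\le n}(N)$ for a Heisenberg nilmanifold
$N^{2n+1}$, then $M$ is a Seifert bundle over an abelian variety.
\end{proposition}
\begin{proof}
The isomorphism identifies $H^1(N)$ with $H^1(M)=\Lambda^1$. Thus $b_1(M)=2n$.
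By~\eqref{TN}, there is a non-degenerate $\theta\in\Lambda^2$ such that
$\Lambda^k\to H^k(M)$ is onto with kernel $\theta\Lambda^{k-2}$ for all
$k\le n$. By Propositions~\ref{finite} and~\ref{eisone} it is enough to
prove~\eqref{star}.

Let $\sigma$ be a generator of $\Lambda^{n,0}$. We claim that
$\alpha^*\sigma\ne0$. This is clear for $n=1$. For $n\ge2$, the line $\R\theta$
is the preimage of $\R[d\eta]$ under $\alpha^*\colon\Lambda_\R^2\to H^2_B$. So
it is a real Hodge substructure of rank one, and $\theta$ has type $(1,1)$.
Therefore $\sigma\notin\theta\Lambda_\C^{n-2}$, which proves the claim.

As $\alpha^*\sigma$ is a non-zero basic $(n,0)$-form, we get
$\int_M\eta\wedge\alpha^*(\sigma\wedge\bar\sigma)\ne0$. Hence
$\alpha^*\colon\Lambda_\R\to H^\bullet_B$ is injective. The non-zero class
$[\alpha^*\theta]$ lies in $\R[d\eta]$, by (S2) if $n\ge2$ and by (S1) if $n=1$.
This gives~\eqref{star}.
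\end{proof}

\section{Maps onto nilmanifolds}\label{maps}
The first part of the next proof adapts the argument with the Tievsky model
from~\cite{cdmy}.

\begin{proposition}\label{domination}
Let $M^{2n+1}$ be a compact Sasakian manifold with $b_1(M)\le2n$, and let
$f\colon M\to N$ be a map of non-zero degree to a nilmanifold of the same
dimension. Then $N$ is a Heisenberg nilmanifold, $M$ satisfies~\eqref{star}, and
$\deg f$ is divisible by $em$. If $\deg f=\pm1$, then $f$ is homotopic to a
diffeomorphism.
\end{proposition}
\begin{proof}
Let $\nlie$ be the Lie algebra of $N$. The Sullivan algebra $\bigwedge\nlie^*$
computes $H^\bullet(N,\R)$ by~\cite{nomizu}. By (S3) and the lifting property of
Sullivan algebras~\cite[Proposition~12.9]{fht}, there is a homomorphism of
differential graded algebras
\[
\rho\colon\textstyle\bigwedge\nlie^*\to H^\bullet_B[t]/t^2
\]
that induces $f^*$. It is non-zero in the top degree, hence injective. Put
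$Z=\{z\in\nlie^*:\rho(z)\in H^1_B\}$. Since $H_B^{2n+1}=0$, this subspace has
codimension exactly one. Its elements are closed, because $\rho$ is injective.

Choose $\beta\in\nlie^*$ with $\rho(\beta)-t\in H_B^1$, and write
$d\beta=\sigma+z\wedge\beta$ with $\sigma\in\bigwedge^2Z$ and $z\in Z$. The
coefficient of $t$ in $\rho(d\beta)=[d\eta]$ is zero, so $z=0$. Thus
$\rho(\sigma)=[d\eta]$ and $\sigma^n\ne0$. This shows that $\nlie$ is the
Heisenberg algebra. Moreover $b_1(M)\ge\dim Z=2n$, and $[d\eta]$ is a sum of
products of classes in $H^1_B$. So~\eqref{star} holds.

Let $p\colon N\to T$ be the principal circle bundle over a torus. Since $\alpha$
is an isomorphism on $H^1$, the map $p\circ f$ is homotopic to $\psi\circ\alpha$
for a homomorphism $\psi\colon A\to T$ of real tori. Lifting the homotopy, we
may assume that $f$ is smooth and $p\circ f=\psi\circ\alpha$. Then
\[
f(t\cdot x)=\bigl(kt+F(t,x)\bigr)\cdot f(x),\qquad t\in S^1,\ x\in M,
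\]
for an integer $k$ and a smooth $F\colon S^1\times M\to\R$ with $F(0,x)=0$. By
continuity, $F(t+t',x)=F(t,t'\cdot x)+F(t',x)$. Therefore the map
\[
f_1(x)=\Bigl(\int_0^1F(t,x)\,dt\Bigr)\cdot f(x),
\]
which is homotopic to $f$ and covers $\psi$, satisfies
$f_1(t\cdot x)=(kt)\cdot f_1(x)$. As $S^1$ acts freely on $N$, the order of
every stabilizer in $M$ divides $k$. That is, $m$ divides $k$.

If $\eta_N$ is a connection form on $N$ with integral one over the fibres, then
$f_1^*\eta_N-k\eta_0$ is basic. So~\eqref{integral} gives
$\deg f=\pm\,k\,e\deg\psi$, which is divisible by $em$. If $\deg f=\pm1$, then
$e=m=1$, $k=\pm1$, and $\psi$ is an isomorphism. In this case $\alpha$ is a
principal circle bundle and $f_1$ is a bundle map over a diffeomorphism. Hence
$f_1$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degreeone}]
Apply Proposition~\ref{domination}. Since $e=m=1$, the manifold $M$ is standard
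by Lemma~\ref{standard}.
\end{proof}

\begin{remark}
The bound on $b_1(M)$ is needed. Let $E$ be an elliptic curve and $C$ a curve of
genus two. Pull back the circle bundle of the product polarization of $E^n$
along $C\times E^{n-1}\to E^n$, using a map $C\to E$ of degree one. The Euler
class remains a K\"ahler class. So we get a Sasakian manifold with $b_1=2n+2$
and a map of degree one onto a Heisenberg nilmanifold.
\end{remark}

\section{On the cohomology of Seifert bundles over abelian varieties}
\label{cohomology}
In this section $M^{2n+1}$ is a Seifert bundle over an abelian variety $X$, and
$\Lambda=H^\bullet(X)$. The class $\theta=m\,c_1(M/X)$ is a polarization of $X$.
Dividing by the subgroup of order $m$ of $S^1$ gives a map
\[
h\colon M\to N_\theta
\]
of degree $m$ over $X$. Consider the restriction maps
\[
r_j\colon\Lambda^j/m\Lambda^j\to\bigoplus_{i=1}^sH^j(D_i,\Z/m_i).
\]
The map $r_0$ is injective, since $m$ is the least common multiple of the $m_i$.

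\begin{proposition}\label{fourterm}
The map $h^*$ is an isomorphism on $H^1$, and for $2\le k\le n+1$ there is an
exact sequence
\[
0\to\ker r_{k-2}\to T^k(N_\theta)\xrightarrow{\ h^*\ }T^k(M)\to
\coker r_{k-2}\to0 .
\]
\end{proposition}
\begin{proof}
Put $\cH=R^1\pi_*\Z$. Evaluation on the loops $t\mapsto t\cdot p$, $p\in M$,
embeds $\cH$ in the constant sheaf $\Z$, with stalk $m(x)\Z$ at $x$.
By~\eqref{mx} and the Chinese remainder theorem we get an exact sequence of
sheaves (cf.~\cite[Section~5]{kollar})
\[
0\to\cH\xrightarrow{\ \iota\ }\Z\to\bigoplus_i(\Z/m_i)_{D_i}\to0 .
\]
Let $K^j\subset\Lambda^j$ be the preimage of $\ker r_j$. Passing to cohomology,
we obtain
\[
0\to\coker r_{j-1}\to H^j(X,\cH)\xrightarrow{\ \iota\ }K^j\to0 .
\]
In particular $\coker r_{j-1}$ is the torsion subgroup of $H^j(X,\cH)$.

The Leray spectral sequence of $\pi$ has two rows, so it gives an exact sequence
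\[
H^{k-2}(X,\cH)\xrightarrow{\ \delta\ }\Lambda^k\xrightarrow{\ \pi^*\ }H^k(M)\to
H^{k-1}(X,\cH)\xrightarrow{\ \delta\ }\Lambda^{k+1}.
\]
The map $h$ compares it with the Gysin sequence of $N_\theta$, by means of the
inclusion of sheaves $m\Z\subset\cH$. Multiplication by $m$ on $\cH$ factors as
$\cH\to\Z\cong m\Z\to\cH$. Hence
\[
m\,\delta(w)=\pm\,\theta\wedge\iota(w),\qquad w\in H^j(X,\cH).
\]
As $\Lambda$ is torsion free, this determines $\delta$. In particular $\delta$
is injective on $H^0(X,\cH)$, which proves the statement about $H^1$.

The kernel of $\pi^*$ on $\Lambda^k$ is $\frac1m\theta K^{k-2}$. For $k\le n+1$
multiplication by $\theta$ is injective on $\Lambda^{k-2}$. So,
by~\eqref{TN}, the kernel of $h^*$ on $T^k(N_\theta)$ is
\[
\tfrac1m\theta K^{k-2}\big/\theta\Lambda^{k-2}\cong
K^{k-2}/m\Lambda^{k-2}=\ker r_{k-2}.
\]
The cokernel of $\pi^*$ in degree $k$ is the kernel of $\delta$ on
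$H^{k-1}(X,\cH)$. For $k\le n$ this kernel equals $\ker\iota=\coker r_{k-2}$.
For $k=n+1$ its torsion subgroup is $\coker r_{n-1}$. Since
$\pi^*\Lambda^{n+1}$ is finite, the preimage of this torsion subgroup in
$H^{n+1}(M)$ is exactly $T^{n+1}(M)$.
\end{proof}

\begin{corollary}\label{criterion}
Let $2\le k\le n+1$.
\begin{enumerate}[(i)]
\item If $H^{\le k}(M)\cong H^{\le k}(N)$ for a Heisenberg nilmanifold
$N^{2n+1}$, then $N$ is diffeomorphic to $N_\theta$ and $h^*$ is an isomorphism
on $T^j$ for all $j\le k$.
\item The map $h^*$ is an isomorphism on $T^j$ for all $j\le k$ if and only if
the $m_i$ are pairwise coprime and the restrictions
$H^j(X,\Z/m_i)\to H^j(D_i,\Z/m_i)$ are bijective for all $i$ and all $j\le k-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Write $N=N_{\theta'}$. The ring isomorphism identifies $H^1(N)$ with
$H^1(M)=\Lambda^1$, so we may regard $\theta'$ as an element of $\Lambda^2$.
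By~\eqref{TN}, the map $\pi^*\colon\Lambda^j\to T^j(M)$ is onto with kernel
$\theta'\Lambda^{j-2}$ for $j\le k$. As $r_0$ is injective,
Proposition~\ref{fourterm} shows that the kernel for $j=2$ is $\Z\theta$. Thus
$\theta'=\pm\theta$, and both assertions follow.

(ii) The map $r_0$ is bijective if and only if the $m_i$ are pairwise coprime.
In that case $\Z/m=\bigoplus\Z/m_i$, and $r_j$ is the direct sum of the
restrictions in the statement. Now use Proposition~\ref{fourterm}.
\end{proof}

\begin{lemma}\label{catalan}
Let $D$ be a smooth connected divisor on an abelian variety $X$ of dimension
$n\ge2$, and let $q\ge2$. Suppose that $H^j(X,\Z/q)\to H^j(D,\Z/q)$ is bijective
for $j\le n-2$. Then
\[
\frac{|H^{n-1}(D,\Z/q)|}{|H^{n-1}(X,\Z/q)|}=q^{\,D^n-C_n}.
\]
Moreover, $D^n$ is divisible by $n!$, and $D^n\neq C_n$ if $n\ge3$.
\end{lemma}
\begin{proof}
Put $\ell_j=\log_q|H^j(D,\Z/q)|$. By the hypothesis and Poincar\'e duality,
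$\ell_j=\ell_{2n-2-j}=\binom{2n}{j}$ for $j\le n-2$. Computing the Euler
characteristic from a cellular cochain complex with coefficients in $\Z/q$, we
get
\[
\chi(D)=\sum_j(-1)^j\ell_j
=(-1)^{n-1}\ell_{n-1}+2(-1)^{n-2}\binom{2n-1}{n-2}.
\]
The tangent bundle of $X$ is trivial, so the total Chern class of $D$ is the
restriction of $(1+[D])^{-1}$. Hence $\chi(D)=(-1)^{n-1}D^n$, and
\[
\ell_{n-1}-\binom{2n}{n-1}=D^n+\binom{2n-1}{n-2}-\binom{2n-1}{n-1}=D^n-C_n .
\]
The $n$th power of any element of $\Lambda^2$ is divisible by $n!$. Finally,
$0<C_n<n!$ for $n\ge3$, because $C_3=5$ and $C_{n+1}<4C_n$.
\end{proof}

\begin{proposition}\label{torsion}
Let $n\ge2$ and suppose that $H^{\le n}(M)\cong H^{\le n}(N)$ for a Heisenberg
nilmanifold $N^{2n+1}$. Then the $m_i$ are pairwise coprime and~\eqref{formula}
holds.
\end{proposition}
\begin{proof}
By Corollary~\ref{criterion} with $k=n$, the $m_i$ are pairwise coprime, we may
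take $N=N_\theta$, and Lemma~\ref{catalan} applies to each $D_i$ with $q=m_i$.
Proposition~\ref{fourterm} with $k=n+1$ gives
\[
\frac{\tau(M)}{\tau(N)}=\frac{|\coker r_{n-1}|}{|\ker r_{n-1}|}
=\prod_i\frac{|H^{n-1}(D_i,\Z/m_i)|}{|H^{n-1}(X,\Z/m_i)|}
=\prod_im_i^{\,D_i^n-C_n}.\qedhere
\]
\end{proof}

To build ring isomorphisms we will use the transfer
$h_!\colon H^k(M)\to H^k(N_\theta)$. It is Poincar\'e dual to $h_*$ in degree
$2n+1-k$, and it satisfies
\begin{equation}\label{transfer}
h_!(h^*v\cdot w)=v\cdot h_!(w),\qquad h_!h^*=m .
\end{equation}

\section{Proof of Theorems~\ref{main} and~\ref{gap}}
\begin{proof}[Proof of Theorem~\ref{main}]
The first hypothesis implies the second. So assume that
$H^{\le n}(M)\cong H^{\le n}(N)$ and $\tau(M)=\tau(N)$. By
Proposition~\ref{abelian}, $M$ is a Seifert bundle over an abelian variety.
Proposition~\ref{torsion} gives $\prod m_i^{D_i^n-C_n}=1$ with pairwise coprime
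$m_i\ge2$. Hence $D_i^n=C_n$ for every $i$. Since $n\ge3$,
Lemma~\ref{catalan} shows that there are no branch divisors. Thus $M=N_\theta$,
which is diffeomorphic to $N$ by Corollary~\ref{criterion}(i) and standard by
Lemma~\ref{standard}.
\end{proof}

We turn to Theorem~\ref{gap}.

\begin{claim}\label{ample}
In the situation of Lemma~\ref{catalan}, if $n\ge4$, then $D$ is ample.
\end{claim}
\begin{proof}
There is a quotient abelian variety $Y=X/F$, with $F$ connected, such that $D$
is the preimage of an ample divisor $D'\subset Y$ \cite[Section~3.3]{bl}. The
divisor $D'$ is smooth and connected. Suppose that $g=\dim Y<n$. The pair
$(X,D)$ is homeomorphic to $(Y\times F,D'\times F)$. By the K\"unneth formula,
$H^j(Y,\Z/q)\to H^j(D',\Z/q)$ is bijective for $j\le n-2$, and in particular for
$j\le g-1$. Lemma~\ref{catalan}, applied to $Y$, rules out $g\ge3$. So
$g\le2\le n-2$, and $H^g(Y,\Z/q)\cong H^g(D',\Z/q)$. But these groups have
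orders $q^2$ and $1$ if $g=1$, and $q^6$ and $q$ if $g=2$. This contradiction
shows that $Y=X$.
\end{proof}

\begin{claim}\label{converse}
Let $M^{2n+1}$, $n\ge2$, be a Seifert bundle over an abelian variety with ample
branch divisors. Then $h^*$ is an isomorphism in degrees at most $n$, and the
rings $H^\bullet(M)$ and $H^\bullet(N_\theta)$ are isomorphic modulo torsion.
\end{claim}
\begin{proof}
Any two ample divisors meet, so the $m_i$ are pairwise coprime. The first
assertion follows from the Lefschetz hyperplane theorem and
Corollary~\ref{criterion}(ii).

Now work modulo torsion. By Poincar\'e duality $h_!$ is bijective in degrees
above $n$. Let $\Phi$ be $h^*$ in degrees at most $n$ and $h_!^{-1}$ in degrees
above $n$. In both rings, the classes of degree at most $n$ come from $\Lambda$,
and the image of $\Lambda^k$ is zero for $k>n$. So $\Phi$ respects the product
of two classes of degree at most $n$. If exactly one factor has degree above
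$n$, it respects the product by~\eqref{transfer}. The remaining products vanish
for degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
(i) The ``only if'' part follows from Proposition~\ref{abelian},
Corollary~\ref{criterion} and Claim~\ref{ample}. The ``if'' part is
Claim~\ref{converse}, and~\eqref{formula} is Proposition~\ref{torsion}. An ample
divisor has $D^n\ge n!$. So each branch divisor contributes to~\eqref{formula} a
factor of at least $2^{n!-C_n}>1$. If $\tau(M)<2^{n!-C_n}\tau(N)$, there is no
branch divisor and $M$ is standard.

A general principally polarized abelian variety has a smooth theta divisor
$D$~\cite{am}. Proposition~\ref{existence} with $m=2$ and $c_1(M/X)=\frac12[D]$
gives a Sasakian manifold with $\tau(M)=2^{n!-C_n}\tau(N)$. It has exceptional
orbits, so it is not standard.

(ii) Write $N=N_\theta$, where $\theta=c_1(L)$ for an ample line bundle $L$ on
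an abelian variety $X$. Since $L^3$ is very ample, there is a smooth connected
divisor $D$ in the class $3\theta$. For $m\ge2$ prime to $3$ choose $b$ with
$3b\equiv1\pmod m$. Then
\[
\frac\theta m=\frac{1-3b}{m}\,c_1(L)+\frac bm[D].
\]
Proposition~\ref{existence} yields a Sasakian manifold $M$ with
$m\,c_1(M/X)=\theta$. It has the required cohomology by Claim~\ref{converse}.
By~\eqref{formula}, different values of $m$ give different values of $\tau(M)$.
\end{proof}

\section{Proof of Theorem~\ref{low}}
Throughout this section $n\le2$. Suppose first that $M$ has the cohomology ring
of a Heisenberg nilmanifold. By Proposition~\ref{abelian} it is a Seifert bundle
over an abelian variety. Corollary~\ref{criterion} with $k=n+1$ shows that the
$m_i$ are pairwise coprime and that $H^1(D_i,\Z/m_i)\cong(\Z/m_i)^4$ if $n=2$.
This proves the ``only if'' part of (i).

For the converse, let $S\subset H^\bullet(N_\theta)$ be the image of $\Lambda$.

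\begin{claim}\label{splitting}
There is a graded $\Lambda$-submodule $P$, concentrated in degrees above $n$,
such that $H^\bullet(N_\theta)=S\oplus P$.
\end{claim}
\begin{proof}
By~\eqref{gysin}, the group $H^k(N_\theta)/S^k$ is free, and it is zero for
$k\le n$. Put $P^{2n+1}=H^{2n+1}(N_\theta)$. If $n=1$, any complement of $S^2$
can serve as $P^2$.

Let $n=2$ and let $\theta$ have type $(d_1,d_2)$. As $\theta\equiv0\pmod{d_1}$,
there is a class $v\in H^1(N_\theta,\Z/d_1)$ with value one on the fibre. Define
$\lambda\colon H^4(N_\theta)\to\Z/d_1$ by
$\lambda(c)=\langle v\cdot c,[N_\theta]\rangle$. It maps
$S^4=\Lambda^4/d_1\Lambda^4$ isomorphically onto $\Z/d_1$. So $P^4=\ker\lambda$
is a complement of $S^4$. The homomorphism
\[
H^3(N_\theta)\to\Hom(\Lambda^1,\Z/d_1),\qquad c\mapsto(x\mapsto\lambda(xc)),
\]
is already surjective on $S^3$. Therefore its kernel maps onto the free group
$H^3(N_\theta)/S^3$, and so contains a complement $P^3$ of $S^3$. By
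construction $\Lambda^1P^3\subset P^4$.
\end{proof}

\begin{claim}\label{ringiso}
If $M$ satisfies the conditions listed in Theorem~\ref{low}(i), then $h_*$ is
bijective on $H_k$ for $k\le n$, and $H^\bullet(M)\cong H^\bullet(N_\theta)$ as
graded rings.
\end{claim}
\begin{proof}
A smooth curve $D$ of genus two on an abelian surface has $D^2=2$, so it is
ample. By the Lefschetz hyperplane theorem the restriction
$H^1(X,\Z/q)\to H^1(D,\Z/q)$ is injective. It is bijective, since both groups
have order $q^4$. Thus, for $n=1$ and for $n=2$,
Corollary~\ref{criterion}(ii) shows that $h^*$ is an isomorphism on $T^k$ for
all $k\le n+1$. By the universal coefficient theorem $h_*$ is bijective on $H_k$
for $k\le n$. Equivalently, $h_!$ is bijective in degrees above $n$.

Both $h^*$ and $h_!$ are bijective on $T^{n+1}$. By~\eqref{transfer},
multiplication by $m$ is then bijective on the finite group
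$S^{n+1}=T^{n+1}(N_\theta)$. For $k>n$ the group $S^k$ is a quotient of
$\Lambda^{k-n-1}\otimes S^{n+1}$, so its order is prime to $m$ as well.

Define $\Phi\colon H^\bullet(N_\theta)\to H^\bullet(M)$ to be $h^*$ on $S$ and
$h_!^{-1}$ on $P$. It is $\Lambda$-linear by~\eqref{transfer} and
Claim~\ref{splitting}. The product of two classes of degree above $n$ is zero,
so $\Phi$ is a ring homomorphism. It is bijective in degrees at most $n$. In
degree $k>n$ the composition $h_!\Phi$ is multiplication by $m$ on $S^k$ and the
identity on $P^k$. Hence $\Phi$ is bijective in these degrees too.
\end{proof}

This completes the proof of (i). We now construct the examples for (ii).

\begin{claim}\label{examples}
Let $N^{2n+1}$ be a Heisenberg nilmanifold. For infinitely many primes $m$ there
is a Seifert bundle $M$ over an abelian variety such that $N_\theta$ is
diffeomorphic to $N$ and $M$ has a single branch divisor $D$, of multiplicity
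$m$ and, if $n=2$, of genus two.
\end{claim}
\begin{proof}
If $N$ has dimension three and type $(d_1)$, take a point $D$ on an elliptic
curve and a prime $m\nmid d_1$. Then apply Proposition~\ref{existence} to
$\frac{d_1}m[D]$.

Let $N$ have type $(d_1,d_2)$ and put $d=d_2/d_1$. There are infinitely many
primes $m\nmid2d_2$ modulo which $d$ is a square. For such a prime choose an
integer $c>d$ with $c^2\equiv d\pmod{m^2}$. The positive integer
$\Delta=(c^2-d)/m^2$ is not a square, because $(c-1)^2<c^2-d<c^2$. Put
\[
\cO=\Z[\sqrt\Delta],\qquad \nu=c+m\sqrt\Delta .
\]
The element $\nu$ is totally positive and has norm $d$. As $c$ and $m$ are
coprime, $\cO/\nu\cO\cong\Z/d$.

Embed $\cO$ and its trace dual $\cO^\vee=(2\sqrt\Delta)^{-1}\cO$ in $\R^2$ by
the two real embeddings. Let $X=\C^2/(\cO+z\cO^\vee)$, where $z$ is a very
general point of the product of two upper half-planes. The trace form gives a
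principal polarization $E$ for which $\cO$ acts by symmetric endomorphisms, and
$\End(X)\otimes\Q=\Q(\sqrt\Delta)$ \cite[Sections~9.2 and~9.9]{bl}. In
particular $X$ is simple. So $E$ is the class of a smooth curve $D$ of genus
two~\cite[Section~11.8]{bl}.

For $\mu\in\cO$ the form $E_\mu=E(\mu\,\cdot,\cdot)$ is the first Chern class of
a line bundle, which is ample if $\mu$ is totally positive. Since
$H_1(X)\cong\cO^2$, the polarization $E_\nu$ has type $(1,d)$. Thus
$\theta=d_1E_\nu$ has type $(d_1,d_2)$, and
\[
\frac\theta m=d_1E_{\sqrt\Delta}+\frac{d_1c}{m}[D].
\]
As $m\nmid d_1c$, Proposition~\ref{existence} gives the required $M$.
\end{proof}

By Claim~\ref{ringiso} these manifolds have the cohomology ring of $N$. By
Proposition~\ref{domination}, every map from $M$ to a nilmanifold of the same
dimension has degree divisible by $m$, and $h$ has degree exactly $m$. So $m$ is
a homotopy invariant of $M$, and we obtain infinitely many homotopy types. The
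following claim finishes the proof of Theorem~\ref{low}.

\begin{claim}
For $n=2$ and $M$ as in Claim~\ref{examples}, the map $h$ induces an isomorphism
of fundamental groups.
\end{claim}
\begin{proof}
Let $G=\pi_1(X\setminus D)$ and let $K$ be the kernel of $G\to\pi_1(X)$. It is
generated by the meridians of $D$, which form a conjugacy class of $G$. The
curve $D$ is smooth and $D^2>0$. By Nori's
theorem~\cite[Proposition~3.27]{nori}, $K$ is therefore abelian and its
centralizer $G'$ has finite index in $G$. As $K\subset G'$, we have
$G'=\pi_1(X'\setminus D')$, where $X'\to X$ is a finite unramified covering and
$D'$ is the preimage of $D$. The curve $D'$ is smooth and ample, hence
irreducible. So the meridians of $D$, which are also the meridians of $D'$, are
all conjugate under $G'$. Since $G'$ centralizes them, they coincide. Thus $K$
is central and $G$ is nilpotent.

The complement of $\pi^{-1}(D)$ in $M$ is a principal circle bundle over
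$X\setminus D$. Its fundamental group is a central extension of $G$ and maps
onto $\pi_1(M)$. Hence $\pi_1(M)$ is nilpotent. Since $N_\theta$ is aspherical,
Claim~\ref{ringiso} shows that $\pi_1(M)\to\pi_1(N_\theta)$ is bijective on
$H_1$ and surjective on $H_2$. By Stallings' theorem~\cite{stallings}, a
homomorphism of nilpotent groups with these two properties is an isomorphism.
\end{proof}

\end{document}
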